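\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bbm,mathtools}

\newcommand{\op}[1]{\prescript{o}{}{#1}}
\newcommand{\pp}[1]{\prescript{p}{}{#1}}
\newcommand{\one}{\mathbbm 1}
\def\D{{\cal D}}
\def\F{{\cal F}}
\def\K{{\cal K}}
\def\M{{\cal M}}
\def\P{{\cal P}}
\def\R{{\cal R}}
\def\T{{\cal T}}
\def\U{{\cal U}}
\def\V{{\cal V}}
\def\Y{{\cal Y}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}{Remark}

\begin{document}
\title{Optional projections of order intervals\\ and duals of spaces of cadlag processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the optional projections of the continuous processes that lie between two continuous barriers. They are the regular processes that stay between the projected barriers and never jump off them. This is an exact pathwise form of Bismut's theorem on regular processes. It allows us to describe, for an arbitrary solid space $\Y$ of random variables, the projections of the cadlag and of the continuous processes with supremum in $\Y$, together with their quotient seminorms and topological duals. The Doob and Choquet properties used by Pennanen and Perkki\"o are not needed, and neither are metrizability or order continuity. In rearrangement invariant spaces, the quotient seminorms are given explicitly by a family of optimal stopping problems.
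\end{abstract}

\section{Introduction}

Optimization over processes of bounded variation calls for spaces of adapted processes whose duals consist of optional random measures. The classical examples are the cadlag processes with supremum in $L^p$, $1<p<\infty$, treated by Dellacherie and Meyer \cite[Theorem~VII.65]{dm82}, and the regular processes of Bismut \cite{bis78}. Arai \cite{ara14} extended the former to Orlicz hearts, and the latter were applied to singular control and optimal stopping in \cite{pp17,ppos}.

Pennanen and Perkki\"o \cite{pp} unified these examples. They start from an order continuous Fr\'echet lattice $\Y$ of random variables with dual $\U$, and from the space $\Y(D)$ of raw (not necessarily adapted) cadlag processes with supremum in $\Y$. Their main result \cite[Theorem~9]{pp} concerns a Fr\'echet space $\D$ of adapted processes that contains the optional projections of $\Y(D)$. It says that the dual of $\D$ is a certain space $\hat\M$ of random measures with variation in $\U$ if and only if the projection is a continuous surjection onto $\D$. The theorem does not tell which processes belong to such a $\D$. This is answered in \cite{pp} in two cases: when $\Y$ satisfies Doob's maximal inequality, and when the polar seminorms are Choquet integrals and a Jensen inequality holds. A space as basic as $L\log L$ falls under neither case, while $L^\infty$ and Orlicz spaces without the $\Delta_2$-condition are excluded from the outset.

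This paper removes these restrictions. For every solid locally convex space $\Y$ between $L^\infty$ and $L^1$, the range of the projection and its quotient seminorms are
\[
\D=\{y\mid |y|\le\op\xi\text{ for some }\xi\in\Y_+\},\qquad p_\D(y)=\inf\{p(\xi)\mid \xi\in\Y_+,\ |y|\le\op\xi\},
\]
where $y$ is adapted cadlag and $\op\xi$ is the martingale generated by $\xi$. The dual of $\D$ is the direct sum of $\hat\M$ and a space of singular functionals. The singular part vanishes if the dual of $\Y$ consists of random variables. The converse holds when all the randomness is revealed by the terminal time. The same statements hold, with the same seminorms, for the regular processes in $\D$ and their continuous preimages.

The main difficulty lies in the continuous preimages. By Bismut \cite[Theorem~3]{bis78}, every regular process $y$ is the projection of a continuous process $z$ whose expected supremum is arbitrarily close to $\sup_\tau E|y_\tau|$; see also \'Emery \cite{eme78}. The extension in \cite[Theorem~21]{pp} comes from the closed range theorem and likewise controls only order continuous seminorms of $z$. We solve the problem under pathwise constraints. Theorem~\ref{thm:sand} gives a necessary and sufficient condition for the existence of a continuous preimage between two given continuous barriers. Its proof uses no duality. It combines a covering lemma, based on compensators, with a geometric series like the one in the proof of Tietze's extension theorem. To our knowledge, the characterization is new. We have not been able to consult \cite{eme78}, and we claim no priority for the special case that bounded regular processes have bounded continuous preimages.

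When $\Y$ is rearrangement invariant, a single $\xi$ attains the infimum above for all the seminorms, and its law is determined by optimal stopping values. The existence of such a smallest dominating martingale is due to El Karoui and Meziou \cite{em08} in the quasi-left-continuous setting; see also Bank and El Karoui \cite{be04}. We give a short proof for general filtrations. We then deduce that the stopping time seminorms of \cite[Section~6]{pp} describe $\D$ in all filtrations only for Marcinkiewicz norms. Among the other borrowed ideas, norms defined through conditional domination go back to Garsia \cite{gar73}, the multiplicative formula for cadlag preimages is akin to Jamshidian's duality \cite{jam07}, and the decomposition of the dual is modeled on Yosida and Hewitt \cite{yh52} and on its extension to spaces of random variables in \cite{pp20}.

Sections~\ref{sec:solid} and~\ref{sec:raw} fix the setting and collect the known results that we use. Section~\ref{sec:int} proves the characterization of projected order intervals. Sections~\ref{sec:acp} and~\ref{sec:reg} contain the duality theorems for cadlag and regular processes, and Section~\ref{sec:ri} treats rearrangement invariant spaces.

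\section{Solid spaces of random variables}\label{sec:solid}

This section introduces the spaces in which the pathwise suprema will lie. Let $(\Omega,\F,P)$ be a complete probability space and $\Y$ a linear space with $L^\infty\subseteq\Y\subseteq L^1$. We topologize $\Y$ by an upward directed family $\P$ of seminorms and make two assumptions:
\begin{enumerate}
\item if $\xi\in\Y$, $\xi'\in L^1$ and $|\xi'|\le|\xi|$, then $\xi'\in\Y$ and $p(\xi')\le p(\xi)$ for all $p\in\P$;
\item the inclusion of $\Y$ in $L^1$ is continuous.
\end{enumerate}
For $\eta\in L^1$, let
\[
p^\circ(\eta):=\sup\{E[\xi\eta]\mid\xi\in L^\infty,\ p(\xi)\le1\},
\]
and let $\U$ be the set of $\eta$ such that $p^\circ(\eta)<\infty$ for some $p\in\P$. By 1 and 2, $\U$ is a solid linear space that contains $L^\infty$. If $p^\circ(\eta)<\infty$, truncation and monotone convergence give
\begin{equation}\label{eq:holder}
E|\xi\eta|\le p(\xi)p^\circ(\eta)\quad\forall\xi\in\Y.
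\end{equation}
Thus $\U$ is a subspace of the topological dual $\Y^*$. We write $\Y^*=\U$ when it is the whole dual.

\begin{example}\label{ex:spaces}
The Fr\'echet lattices of \cite[Section~2]{pp} satisfy our assumptions once $\P$ is closed under finite maxima, and they have $\Y^*=\U$ by \cite[Theorem~1]{pp}. The assumptions also hold for $L^\infty$ and for all Orlicz and Marcinkiewicz spaces, where $\Y^*$ may be larger than $\U$.

More generally, let $\Y$ and $\V$ be solid spaces between $L^\infty$ and $L^1$ such that $\xi\eta\in L^1$ for all $\xi\in\Y$ and $\eta\in\V$. The seminorms $\xi\mapsto E|\xi\eta|$, $\eta\in\V$, satisfy 1 and 2 and give $\Y^*=\U=\V$. This topology need not be metrizable.
\end{example}

\section{Raw cadlag processes}\label{sec:raw}

This section sets up the notation for processes and random measures and recalls the duality for raw processes. The time interval is $[0,T]$ with $T<\infty$. A deterministic time change covers the compactified half-line as well. The filtration $(\F_t)$ satisfies the usual conditions. Indistinguishable processes are identified, and inequalities between processes hold outside an evanescent set.

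We denote by $\T$ the stopping times with values in $[0,T]\cup\{\infty\}$, and we set $y_\infty:=0$ and $y_{0-}:=y_0$. The interval $[\tau,T]$ is empty when $\tau=\infty$, and $\one_{[0,\tau)}:=1-\one_{[\tau,T]}$. The optional and predictable projections of $z$ are $\op z$ and $\pp z$. A random variable is viewed as a process that is constant in time, so $\op\xi$ is the cadlag version of $E[\xi\mid\F_t]$. Section theorems, projections and compensators are used as in \cite{dm82,hwy92}.

Let $D$ and $C$ be the cadlag and the continuous real functions on $[0,T]$ with the supremum norm $\|\cdot\|$. The spaces of raw cadlag and raw continuous processes $z$ with $\|z\|\in\Y$ are denoted by $\Y(D)$ and $\Y(C)$. An adapted cadlag process $y$ of class $(D)$ is \emph{regular} if $\pp y=y_-$. For $z\in L^1(D)$, the projection $\op z$ is cadlag and of class $(D)$, and
\begin{equation}\label{eq:left}
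(\op z)_-=\pp(z_-);
\end{equation}
see \cite[Remark~VI.50]{dm82} and \cite[Lemma~6]{pp}. In particular, $\op z$ is regular if $z\in L^1(C)$.

Let $M$ be the finite signed measures on $[0,T]$ and $\tilde M$ the purely atomic ones without mass at $0$. The total variation norm is also written $\|\cdot\|$. We denote by $L^1(M\times\tilde M)$ the pairs of random measures with $E[\|u\|+\|\tilde u\|]<\infty$, and set
\[
\langle z,(u,\tilde u)\rangle:=E\left[\int z\,du+\int z_-\,d\tilde u\right].
\]
Part (a) of the following is \cite[Theorem~5]{pp} for $\Y=L^1$. Part (b) is the measurable selection established in the proof of that theorem.

\begin{theorem}\label{thm:raw}
\begin{enumerate}
\item[(a)] A linear functional on $L^1(D)$ that is bounded by $E\|z\|$ equals $\langle\cdot,(u,\tilde u)\rangle$ for some $(u,\tilde u)\in L^1(M\times\tilde M)$ with $\|u\|+\|\tilde u\|\le1$ almost surely.
\item[(b)] Given $(u,\tilde u)\in L^1(M\times\tilde M)$ and $\delta\in(0,1)$, there is a $z\in L^\infty(D)$ such that, almost surely,
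\[
\|z\|\le1\quad\text{and}\quad\int z\,du+\int z_-\,d\tilde u\ge\delta(\|u\|+\|\tilde u\|).
\]
\end{enumerate}
\end{theorem}

When $\tilde u=0$, the process in (b) can be taken continuous: choose the first suitable element of a dense sequence in the unit ball of $C$. By (b), a pair that annihilates $L^\infty(D)$ is zero. The next lemma is a variant of \cite[Lemma~8]{pp}.

\begin{lemma}\label{lem:opt}
Let $(u,\tilde u)\in L^1(M\times\tilde M)$ satisfy $\langle z,(u,\tilde u)\rangle=\langle\op z,(u,\tilde u)\rangle$ for all $z\in L^\infty(D)$. Then $u$ is optional and $\tilde u$ is predictable.
\end{lemma}

\begin{proof}
Let $u^o$ be the dual optional projection of $u$. Let $\mu^c$ and $\mu^d$ be the diffuse and the atomic part of the dual predictable projection of $\tilde u$; both are predictable. By \eqref{eq:left}, $\langle\op z,(u,\tilde u)\rangle=\langle z,(u^o+\mu^c,\mu^d)\rangle$. Hence $u=u^o+\mu^c$ and $\tilde u=\mu^d$.
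\end{proof}

\section{Optional projection of order intervals}\label{sec:int}

This section determines which adapted processes have a preimage between two continuous barriers. The answer involves the cone $\K$ of nonnegative regular processes $y$ that \emph{do not jump off zero}, meaning that, almost surely,
\[
y_{t-}=0\ \Longrightarrow\ y_t=0\qquad\forall t\in[0,T].
\]
We will use the following immediate property:
\begin{equation}\label{eq:comp}
y\in\K,\quad y'\text{ regular},\quad cy\le y'\le c'y\text{ with constants }c,c'>0\quad\Longrightarrow\quad y'\in\K.
\end{equation}

\begin{lemma}\label{lem:zero}
Let $w\in L^1(C)$ be nonnegative and $v:=\op w$. Almost surely, $v_t>0$ and $v_{t-}>0$ for all $t$ with $w_t>0$. Moreover, $v\in\K$.
\end{lemma}

\begin{proof}
For rational $r\in[0,T)$, let $\sigma^r_n:=\inf\{t\in[r,T]\mid v_t<1/n\}$ and $\sigma^r:=\lim_n\sigma^r_n$. Right-continuity gives $Ew_{\sigma^r_n}=Ev_{\sigma^r_n}\le1/n$. By Fatou's lemma and the continuity of $w$, we have $w_{\sigma^r}=0$ almost surely for all such $r$.

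Fix a path with this property and a $t$ with $v_t\wedge v_{t-}=0$. If $t=0$, then $\sigma^0=0$, so $w_0=0$. If $t>0$, then $\sigma^r\in[r,t]$ for all rational $r\in[0,t)$, so $w_t=0$ by continuity. This proves the first claim.

For $\tau\in\T$, the event $A:=\{\tau\le T,\ v_{\tau-}=0\}$ is in $\F_\tau$, so $E[v_\tau\one_A]=E[w_\tau\one_A]=0$. By the optional section theorem, $\{v_-=0,\ v>0\}$ is evanescent. Since $v$ is regular, $v\in\K$.
\end{proof}

The next lemma is the key step. It enlarges the set where $y$ is comparable to $\op w$ to a random neighborhood, at a cost controlled by $y$. The neighborhood must anticipate the jumps into this set, and the compensator of these jumps tells how early it may do so.

\begin{lemma}\label{lem:cover}
Let $w\in L^1(C)$ be nonnegative, $v:=\op w$ and $y\in\K$. There is a measurable set $G\subseteq\Omega\times[0,T]$ such that
\[
\op(w\one_G)\le6y
\]
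and, almost surely, $G(\omega)$ is a neighborhood in $[0,T]$ of every $t$ with $w_t>0$ and $v_t\le2y_t$.
\end{lemma}

\begin{proof}
Consider the optional set
\[
\Gamma:=\{0<v\le2y,\ v_-\ge3y_-\}.
\]
It does not meet time $0$. On $\Gamma$ we have $y>0$, and hence $y_->0$ since $y\in\K$. Partition $\{y_->0\}$ into the predictable sets
\[
\Lambda_1:=\{y_->1\},\qquad\Lambda_k:=\{1/k<y_-\le1/(k-1)\},\quad k\ge2.
\]
On $\Gamma\cap\Lambda_k$, the cadlag process $2y-v$ jumps by at least $y_->1/k$. The sections of $\Gamma\cap\Lambda_k$ are therefore finite. Its successive points are stopping times $\tau_{k,1},\tau_{k,2},\dots$, and almost surely $\tau_{k,n}=\infty$ for large $n$.

The increasing process $B^k:=\sum_nv_{\tau_{k,n}}\one_{[\tau_{k,n},T]}$ satisfies $EB^k_{\tau_{k,n}\wedge T}\le nE\|w\|$. It thus has a compensator $A^k$, with $A^k_T<\infty$ almost surely and with $dA^k$ carried by $\Lambda_k$. The regularity of $y$ gives
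\[
\Delta A^k=\pp(\Delta B^k)\le\pp(2y\one_{\Lambda_k})=2y_-\one_{\Lambda_k}.
\]
The random measure $\nu:=\sum_kdA^k$ is consequently finite on each $\{y_->1/k\}$, and almost surely
\begin{equation}\label{eq:atom}
\nu(\{t\})\le2y_{t-}\quad\forall t.
\end{equation}
Since $v=\op w$, every nonnegative predictable $H$ satisfies
\begin{equation}\label{eq:compens}
E\sum_{s\in\Gamma}H_sw_s=\sum_{k,n}E[H_{\tau_{k,n}}v_{\tau_{k,n}}]=E\int H\,d\nu.
\end{equation}
Define $G:=\{v\le3y\}\cup U$, where
\[
U(\omega):=\{t\mid\text{some }s\in\Gamma(\omega)\text{ satisfies }s>t,\ \nu((t,s])\le3y_t\text{ and }w_t\le2w_s\}.
\]
The set $U$ is measurable, because $s$ ranges over the countably many times $\tau_{k,n}$.

We first bound the projection. Given $\sigma\in\T$, the process
\[
H_s:=\one_{\{\sigma<s\}}\one_{\{\nu((\sigma,s])\le3y_\sigma\}}
\]
is predictable. Its paths are indicators of intervals with left endpoint $\sigma$ and $\nu$-measure at most $3y_\sigma$. The definition of $U$ and \eqref{eq:compens} give
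\[
E(w\one_U)_\sigma\le2E\sum_{s\in\Gamma}H_sw_s=2E\int H\,d\nu\le6Ey_\sigma.
\]
By the optional section theorem, $\op(w\one_U)\le6y$. On the optional set $\{v\le3y\}$ we have $\op(w\one_G)=v\le3y$, and on its complement $\op(w\one_G)=\op(w\one_U)$. This proves the bound.

Now fix a path outside the null sets above and a $t$ with $w_t>0$ and $v_t\le2y_t$. By Lemma~\ref{lem:zero}, $v_t>0$, so $v_t<3y_t$. By right-continuity, $G$ contains a right neighborhood of $t$, including $t$ itself. Suppose that $t>0$. If $v_{t-}<3y_{t-}$, then $G$ contains a left neighborhood of $t$ as well. Otherwise $t\in\Gamma$, so $y_{t-}>0$. Then $y_-$ is bounded away from zero on some $(t-\delta,t]$, and $\nu$ is finite there. By \eqref{eq:atom},
\[
\lim_{r\nearrow t}\nu((r,t])=\nu(\{t\})\le2y_{t-}<\lim_{r\nearrow t}3y_r,
\]
while $\lim_{r\nearrow t}w_r=w_t<2w_t$. Hence all $r<t$ close enough to $t$ belong to $U$.
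\end{proof}

We can now prove the first main result.

\begin{theorem}\label{thm:sand}
Let $a,b\in L^1(C)$ with $a\le b$, and let $y$ be an adapted cadlag process.
\begin{enumerate}
\item[(a)] There is a $z\in L^1(D)$ with $a\le z\le b$ and $\op z=y$ if and only if $\op a\le y\le\op b$.
\item[(b)] There is a $z\in L^1(C)$ with $a\le z\le b$ and $\op z=y$ if and only if $y$ is regular, $\op a\le y\le\op b$, and neither $y-\op a$ nor $\op b-y$ jumps off zero.
\end{enumerate}
\end{theorem}

\begin{proof}
Necessity is clear in (a). In (b), it follows from Lemma~\ref{lem:zero} applied to $z-a$ and $b-z$. For sufficiency, subtracting $a$ and $\op a$ reduces us to the barriers $0$ and $w:=b-a$. Let $v:=\op w$, so that $0\le y\le v$.

For (a), let $z:=wy/v$ on $\{v>0\}$ and $z:=0$ elsewhere. Then $0\le z\le w$ and $\op z=y$. If $w_t=0$, these bounds make the path of $z$ continuous at $t$. If $w_t>0$, then $v_t$ and $v_{t-}$ are positive by Lemma~\ref{lem:zero}, so $z$ is right-continuous and has a left limit at $t$.

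For (b), let
\[
\K_v:=\{y'\mid y'\in\K,\ v-y'\in\K\}.
\]
We claim that every $y\in\K_v$ can be written as
\begin{equation}\label{eq:step}
y=\tfrac17\op z+\tfrac67\bar y\quad\text{with }z\in L^1(C),\ 0\le z\le w\text{ and }\bar y\in\K_v.
\end{equation}
Let $y^1:=y$ and $y^2:=v-y$, and let $G^i$ be the set that Lemma~\ref{lem:cover} associates with $y^i$. Define
\[
d^i_t(\omega):=1\wedge\operatorname{dist}\big(t,[0,T]\setminus G^i(\omega)\big).
\]
This is continuous in $t$. It is measurable in $\omega$ by the measurable projection theorem, since $\F$ is complete. At every $t$, we have $v_t\le2y^i_t$ for at least one $i$, so $d^1+d^2>0$ on $\{w>0\}$. Set
\[
z^i:=\frac{wd^i}{d^1+d^2}\ \text{ on }\{w>0\},\qquad z^i:=0\ \text{ on }\{w=0\}.
\]
These processes are continuous, $z^1+z^2=w$ and $0\le z^i\le w\one_{G^i}$. In particular, $0\le\op z^i\le6y^i$. The regular processes $\bar y^i:=(7y^i-\op z^i)/6$ therefore satisfy
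\[
\bar y^1+\bar y^2=v\quad\text{and}\quad\tfrac16y^i\le\bar y^i\le\tfrac76y^i.
\]
By \eqref{eq:comp}, $\bar y^i\in\K$. Thus \eqref{eq:step} holds with $z=z^1$ and $\bar y=\bar y^1$.

Iterating \eqref{eq:step} gives continuous processes $z_n$ with $0\le z_n\le w$, and $y_N\in\K_v$, such that
\[
y=\sum_{n=1}^N\tfrac17\big(\tfrac67\big)^{n-1}\op z_n+\big(\tfrac67\big)^Ny_N\quad\forall N.
\]
The series $z:=\sum_n\frac17(\frac67)^{n-1}z_n$ converges uniformly on almost every path, so $z$ is continuous and $0\le z\le w$. Both $y$ and $\op z$ differ from the projection of the $N$th partial sum by at most $(6/7)^Nv$. Hence $\op z=y$.
\end{proof}

\begin{corollary}\label{cor:lift}
Let $\xi\in L^1_+$ and let $y$ be an adapted cadlag process with $|y|\le\op\xi$. Then $y=\op z$ for a cadlag $z$ with $\|z\|\le\xi$. If $y$ is regular, then for every $\epsilon>0$ there is a continuous $z$ with $\op z=y$ and $\|z\|\le(1+\epsilon)\xi$.
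\end{corollary}

\begin{proof}
The first claim is Theorem~\ref{thm:sand}(a) with $b=-a=\xi$. For the second, take $b=-a=(1+\epsilon)\xi$. The regular processes $(1+\epsilon)\op\xi\pm y$ lie between $\epsilon\op\xi$ and $(2+\epsilon)\op\xi$. They belong to $\K$ by Lemma~\ref{lem:zero} and \eqref{eq:comp}.
\end{proof}

One cannot take $\epsilon=0$ in general.

\begin{example}\label{ex:jump}
Let $T=1$, let $\rho$ be uniform on $(0,1)$ and let $(\F_t)$ be the usual augmentation of the filtration generated by $\one_{[\rho,1]}$. The time $\rho$ is totally inaccessible, so $y:=2\one_{[\rho,1]}-1$ is regular. We have $|y|=1$, but $y+1$ jumps off zero. Thus no continuous $z$ with $\|z\|\le1$ projects to $y$.
\end{example}

\section{Adapted cadlag processes}\label{sec:acp}

This section identifies the range of the optional projection on $\Y(D)$ and computes its dual. Let $\D$ be the space of adapted cadlag processes $y$ with $|y|\le\op\xi$ for some $\xi\in\Y_+$. We equip it with the seminorms
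\[
p_\D(y):=\inf\{p(\xi)\mid\xi\in\Y_+,\ |y|\le\op\xi\},\quad p\in\P.
\]
The elements of $\D$ are of class $(D)$. The topology is Hausdorff by assumption 2, since $|y|\le\op\xi$ implies $\sup_\tau E|y_\tau|\le E\xi$. The space $\D$ is a vector lattice that contains the space $\D^\infty$ of bounded adapted cadlag processes, and the $p_\D$ are lattice seminorms. Hence $J^+$, $J^-$ and $|J|$ belong to $\D^*$ whenever $J$ does; see \cite[Chapter~8]{ab06}.

As in \cite{pp}, let
\[
\hat\M:=\{(u,\tilde u)\in L^1(M\times\tilde M)\mid u\text{ optional},\ \tilde u\text{ predictable},\ \|u\|+\|\tilde u\|\in\U\}.
\]
If $(u,\tilde u)\in\hat\M$, then $|u|$ is optional and $|\tilde u|$ is predictable. For $|y|\le\op\xi$, \eqref{eq:left} thus gives
\begin{equation}\label{eq:bound}
E\left[\int|y|\,d|u|+\int|y_-|\,d|\tilde u|\right]\le E[\xi(\|u\|+\|\tilde u\|)].
\end{equation}
By \eqref{eq:holder}, $\langle\cdot,(u,\tilde u)\rangle$ is a continuous linear functional on $\D$. Splitting processes and measures into positive and negative parts, we also get
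\begin{equation}\label{eq:adj}
\langle\op z,(u,\tilde u)\rangle=\langle z,(u,\tilde u)\rangle\quad\forall z\in\Y(D).
\end{equation}

We call a continuous linear functional $S$ on $\D$, or on a subspace of $\D$, \emph{singular} if there are $\sigma_n\in\T$ with $P(\sigma_n\le T)\to0$ such that $S(y)=0$ for every bounded $y$ in the domain of $S$ that vanishes on $[\sigma_n,T]$ for some $n$. Taking minima of two such sequences shows that the singular elements of $\D^*$ form a linear space. We denote it by $\D^s$.

\begin{lemma}\label{lem:yh}
For every positive $J\in\D^*$, there is a $(u,\tilde u)\in\hat\M$ such that $J-\langle\cdot,(u,\tilde u)\rangle$ is singular.
\end{lemma}

\begin{proof}
Let
\[
\gamma(\delta):=\sup\{J(\one_{[\tau,T]})\mid\tau\in\T,\ P(\tau\le T)\le\delta\},\qquad\gamma_0:=\lim_{\delta\searrow0}\gamma(\delta).
\]
Choose $\tau_k\in\T$ with $P(\tau_k\le T)\le2^{-k}$ and $J(\one_{[\tau_k,T]})\ge\gamma_0-2^{-k}$. The stopping times $\sigma_n:=\inf_{k\ge n}\tau_k$ increase with $n$ and satisfy $P(\sigma_n\le T)\le2^{1-n}$ and $J(\one_{[\sigma_n,T]})\ge\gamma_0$. Define
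\[
J^a(y):=\lim_nJ(y\one_{[0,\sigma_n)}),\quad y\in\D^\infty.
\]
The limit exists, since the sequence is nondecreasing and bounded when $y\ge0$. The functional $J^a$ is linear, and $0\le J^a(y)\le J(y)$ for $y\ge0$. If $\tau\in\T$ and $P(\tau\le T)\le\delta$, then
\begin{equation}\label{eq:small}
J^a(\one_{[\tau,T]})=\lim_n\big[J(\one_{[\tau\wedge\sigma_n,T]})-J(\one_{[\sigma_n,T]})\big]\le\gamma(2\delta)-\gamma_0.
\end{equation}

Let $A\in\F$ have $P(A)\le\delta^2$, and let $\tau:=\inf\{t\mid(\op\one_A)_t>\delta\}$. The maximal inequality gives $P(\tau\le T)\le\delta$. Since $\op\one_A\le\delta+\one_{[\tau,T]}$, \eqref{eq:small} yields
\[
J^a(\op\one_A)\le\delta J(1)+\gamma(2\delta)-\gamma_0,
\]
which tends to zero with $\delta$. Thus $A\mapsto J^a(\op\one_A)$ is countably additive and absolutely continuous, and there is an $\eta\in L^1_+$ with $J^a(\op\xi)=E[\xi\eta]$ for all $\xi\in L^\infty$. Choosing $p\in\P$ and a constant $c$ with $|J|\le cp_\D$ on the positive cone, we get $E[\xi\eta]\le J(\op|\xi|)\le cp(\xi)$. Hence $\eta\in\U$, and so $g:=1+\eta\in\U$.

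The positivity of $J^a$ gives
\[
|J^a(\op z)|\le E[g\|z\|]\quad\forall z\in L^\infty(D).
\]
The functional $z\mapsto J^a(\op(z/g))$ is therefore bounded by $E\|z\|$ and extends to $L^1(D)$. Apply Theorem~\ref{thm:raw}(a) and multiply the resulting measures by $g$. This gives a pair $(u,\tilde u)$ with $\|u\|+\|\tilde u\|\le g$ and
\[
J^a(\op z)=\langle z,(u,\tilde u)\rangle
\]
whenever $gz\in L^\infty(D)$. Both sides are bounded by $E[g\|z\|]$, so approximating $z$ by $z\one_{\{g\le n\}}$ extends the identity to all $z\in L^\infty(D)$. By Lemma~\ref{lem:opt}, $(u,\tilde u)\in\hat\M$. Finally, if $y\in\D^\infty$ vanishes on some $[\sigma_n,T]$, then $J(y)=J^a(y)=\langle y,(u,\tilde u)\rangle$.
\end{proof}

The following is our main duality theorem. It assumes nothing about $\Y$ beyond Section~\ref{sec:solid}.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(a)] The optional projection maps $\Y(D)$ onto $\D$, and
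\[
p_\D(y)=\inf\{p(\|z\|)\mid z\in\Y(D),\ \op z=y\}\quad\forall y\in\D,\ p\in\P.
\]
If $\Y$ is a Fr\'echet or a Banach space, then so is $\D$.
\item[(b)] We have $\D^*=\hat\M\oplus\D^s$. On $\hat\M$, the polar of $p_\D$ is
\[
p_\D^\circ((u,\tilde u))=p^\circ(\|u\|+\|\tilde u\|).
\]
\item[(c)] If $\Y^*=\U$, then $\D^*=\hat\M$. The converse holds when $\F=\F_T$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) For $z\in\Y(D)$, we have $|\op z|\le\op\|z\|$, so $\op z\in\D$ and $p_\D(\op z)\le p(\|z\|)$. Corollary~\ref{cor:lift} gives the surjectivity and the reverse inequality.

Let $\Y$ be complete, with its topology generated by $p_1\le p_2\le\cdots$ in $\P$. It suffices to show that a sequence with $(p_n)_\D(y^{n+1}-y^n)<2^{-n}$ converges. Choose $\xi^n\in\Y_+$ with $|y^{n+1}-y^n|\le\op\xi^n$ and $p_n(\xi^n)<2^{-n}$. The tails $\zeta^n:=\sum_{k\ge n}\xi^k$ belong to $\Y$ and decrease to zero in $\Y$, and thus in $L^1$. By the maximal inequality, $\|\op\zeta^n\|\searrow0$ almost surely. Hence $y^n$ converges uniformly on almost every path to an adapted cadlag $y$ with $|y-y^n|\le\op\zeta^n$. It follows that $y\in\D$ and $y^n\to y$ in $\D$.

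(b) Applying Lemma~\ref{lem:yh} to $J^+$ and $J^-$ gives $\D^*=\hat\M+\D^s$. Suppose that $(u,\tilde u)\in\hat\M$ defines a singular functional with the sequence $(\sigma_n)$. For $z\in L^\infty(D)$, the process $z\one_{\{\sigma_n=\infty\}}$ vanishes on the optional set $[\sigma_n,T]$, and so does its projection. By \eqref{eq:adj},
\[
\langle z\one_{\{\sigma_n=\infty\}},(u,\tilde u)\rangle=0.
\]
Letting $n\to\infty$ shows that $(u,\tilde u)$ annihilates $L^\infty(D)$, so it is zero. Thus $\hat\M$ embeds in $\D^*$ and the sum is direct.

Let $V:=\|u\|+\|\tilde u\|$. By \eqref{eq:holder} and \eqref{eq:bound}, $p_\D^\circ((u,\tilde u))\le p^\circ(V)$. Conversely, let $\xi\in L^\infty_+$ with $p(\xi)\le1$, and let $z$ be as in Theorem~\ref{thm:raw}(b). Then $p_\D(\op(\xi z))\le1$ and, by \eqref{eq:adj}, $\langle\op(\xi z),(u,\tilde u)\rangle\ge\delta E[\xi V]$. Taking the supremum over $\xi$ and $\delta$ gives the reverse inequality.

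(c) Assume $\Y^*=\U$ and let $S\in\D^s$ with the sequence $(\sigma_n)$. The functional $\xi\mapsto|S|(\op\xi)$ is continuous on $\Y$, so it is represented by an $\eta\in\U$. Let $y\in\D$ and $\xi\in\Y_+$ with $|y|\le\op\xi$, and put
\[
\rho_n:=\sigma_n\wedge\inf\{t\mid|y_t|>n\}.
\]
Then $P(\rho_n\le T)\to0$. The process $y\one_{[0,\rho_n)}$ is bounded and vanishes on $[\sigma_n,T]$, while $|y|\one_{[\rho_n,T]}\le\op(\xi\one_{\{\rho_n\le T\}})$. Therefore
\[
|S(y)|=|S(y\one_{[\rho_n,T]})|\le E[\xi\eta\one_{\{\rho_n\le T\}}]\to0,
\]
so $S=0$.

Finally, assume $\F=\F_T$ and $\D^*=\hat\M$, and let $l\in\Y^*$. Since $|y|\le\op\xi$ implies $|y_T|\le\xi$, the functional $y\mapsto l(y_T)$ is in $\D^*$. Let $(u,\tilde u)\in\hat\M$ represent it. For $\xi\in\Y$, \eqref{eq:adj} gives
\[
l(\xi)=\langle\op\xi,(u,\tilde u)\rangle=E\big[\xi\,(u+\tilde u)([0,T])\big].
\]
Since $\U$ is solid, $(u+\tilde u)([0,T])\in\U$.
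\end{proof}

\begin{remark}
Let $\Y$ be as in \cite[Section~2]{pp}. A Fr\'echet space that satisfies the equivalent conditions of \cite[Theorem~9]{pp} is the range of the projection with the quotient topology, so it coincides with our $\D$. In particular, the spaces found in \cite[Theorems~13 and~17]{pp} under the Doob and Choquet properties are special cases. Beyond that setting, the first of the two conditions, that the projection be a continuous surjection, always holds for $\D$. When $\F=\F_T$, part (c) says exactly when the second one does.
\end{remark}

\section{Regular processes}\label{sec:reg}

This section gives the counterpart of Theorem~\ref{thm:main} for continuous raw processes. Let $\R$ be the subspace of regular processes in $\D$, with the relative topology. Let $\R^s$ be the space of singular elements of $\R^*$, and let $\M$ be the space of optional random measures $u$ with $\|u\|\in\U$. We pair $\R$ and $\M$ by $\langle y,u\rangle:=E\int y\,du$.

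\begin{theorem}\label{thm:reg}
\begin{enumerate}
\item[(a)] The optional projection maps $\Y(C)$ onto $\R$, and
\[
p_\D(y)=\inf\{p(\|z\|)\mid z\in\Y(C),\ \op z=y\}\quad\forall y\in\R,\ p\in\P.
\]
The space $\R$ is closed in $\D$.
\item[(b)] We have $\R^*=\M\oplus\R^s$. On $\M$, the polar of the restriction of $p_\D$ to $\R$ is $u\mapsto p^\circ(\|u\|)$.
\item[(c)] If $\Y^*=\U$, then $\R^*=\M$. The converse holds when $\F=\F_T$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first claim of (a) follows from \eqref{eq:left} and the second part of Corollary~\ref{cor:lift}. If $y'$ is regular and $|y-y'|\le\op\xi$, then $E|(\pp y-y_-)_\tau|\le2E\xi$ for every predictable time $\tau$. By assumption 2 and the predictable section theorem, the closure of $\R$ in $\D$ consists of regular processes.

A continuous linear functional on $\R$ extends to $\D$ by Hahn--Banach. By Theorem~\ref{thm:main}, the extension is the sum of a $(u,\tilde u)\in\hat\M$ and an $S\in\D^s$. The restriction of $S$ to $\R$ is singular. For $y\in\R$, the predictability of $\tilde u$ gives
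\[
\langle y,(u,\tilde u)\rangle=E\left[\int y\,du+\int\pp y\,d\tilde u\right]=\langle y,u+\tilde u\rangle,
\]
and $u+\tilde u\in\M$. Thus $\R^*=\M+\R^s$, and $\R^*=\M$ if $\Y^*=\U$.

The directness of the sum and the formula for the polar follow from the proof of Theorem~\ref{thm:main}(b) with $\tilde u=0$ and $z\in L^\infty(C)$. Indeed, the test processes $\op(z\one_{\{\sigma_n=\infty\}})$ and $\op(\xi z)$ used there are then regular. The proof of the converse in Theorem~\ref{thm:main}(c) uses only the martingales $\op\xi$, which belong to $\R$, so it applies here too.
\end{proof}

\begin{example}
For $\Y=L^\infty$, the space $\R$ consists of the bounded regular processes and $p_\D$ is the uniform norm. It is an isometric quotient of $L^\infty(C)$. Its dual is the direct sum of the optional measures of integrable variation and the singular functionals. If $L^\infty$ is instead given the topology of Example~\ref{ex:spaces} with $\V=L^1$, the dual of $\R$ consists of those measures alone.
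\end{example}

\section{Optional projection under rearrangement invariance}\label{sec:ri}

This section evaluates the infimum in the definition of $p_\D$ when the seminorms depend only on distributions. For $\xi\in L^1$, let $q_\xi$ be the decreasing rearrangement of $|\xi|$ and $K_\xi(t):=\int_0^tq_\xi(s)\,ds$. We have the standard relations
\begin{equation}\label{eq:conj}
\begin{split}
K_\xi(t)&=\inf_{k\ge0}\{kt+E(|\xi|-k)^+\},\\
E(|\xi|-k)^+&=\sup_{t\in[0,1]}\{K_\xi(t)-kt\};
\end{split}
\end{equation}
see e.g.\ \cite[Lemma~14]{pp20} and its proof. We write $\xi'\preceq\xi$ if $K_{\xi'}\le K_\xi$ or, equivalently, if $E(|\xi'|-k)^+\le E(|\xi|-k)^+$ for all $k\ge0$.

The space $\Y$ is \emph{fully symmetric} if $\xi\in\Y$ and $\xi'\preceq\xi$ imply $\xi'\in\Y$ and $p(\xi')\le p(\xi)$ for all $p\in\P$. Orlicz, Lorentz and Marcinkiewicz spaces are fully symmetric. So is every rearrangement invariant Banach function space on a resonant probability space; see \cite[Chapter~2, Theorem~4.6]{bs88}.

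The first assertion of the next theorem extends to arbitrary filtrations a result of El Karoui and Meziou \cite{em08}. The recursion in the proof is a discrete version of their max-plus decomposition.

\begin{theorem}\label{thm:ri}
For every adapted cadlag process $y$ of class $(D)$, there is a $\xi_y\in L^1_+$ such that $|y|\le\op\xi_y$ and
\begin{equation}\label{eq:stop}
E(\xi_y-k)^+=\sup_{\tau\in\T}E(|y_\tau|-k)^+\quad\forall k\ge0.
\end{equation}
If $\Y$ is fully symmetric, then $y\in\D$ if and only if $\xi_y\in\Y$. In that case $p_\D(y)=p(\xi_y)$ for all $p\in\P$, and a single $z\in\Y(D)$ attains all the infima in Theorem~\ref{thm:main}(a).
\end{theorem}

\begin{proof}
Denote the right side of \eqref{eq:stop} by $c(k)$. If $\xi\in L^1_+$ and $|y|\le\op\xi$, Jensen's inequality gives $c(k)\le E(\xi-k)^+$. It thus suffices to find such a $\xi$ in the set
\[
\Xi:=\{\xi\in L^1_+\mid E(\xi-k)^+\le c(k)\ \forall k\ge0\}.
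\]
Indeed, it then satisfies \eqref{eq:stop} and is $\preceq$-smallest among all $\xi\in L^1_+$ with $|y|\le\op\xi$. The remaining claims follow from the definition of $\D$ and Corollary~\ref{cor:lift}.

Fix $n$, and let $N:=2^n$, $t_j:=jT/N$ and $X_j:=|y_{t_j}|$. Starting from $\zeta_{N+1}:=0$, define for $j=N,\dots,0$
\[
L_j:=\min\{l\ge0\mid E[l\vee\zeta_{j+1}\mid\F_{t_j}]\ge X_j\},\qquad\zeta_j:=L_j\vee\zeta_{j+1}.
\]
Here the conditional expectation is computed from a regular conditional distribution of $\zeta_{j+1}$. It is then continuous and nondecreasing in $l$, and at least $l$. Hence $L_j$ is well defined, $\F_{t_j}$-measurable and at most $X_j$. Moreover, $E[\zeta_j\mid\F_{t_j}]\ge X_j$, with equality on $\{L_j>0\}$.

The variable $\xi^n:=\zeta_0=\max_jL_j$ satisfies $E[\xi^n\mid\F_{t_j}]\ge X_j$ for all $j$. Given $k\ge0$, the events
\[
A_j:=\{L_j>k\text{ and }L_i\le k\text{ for all }i<j\}\in\F_{t_j}
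\]
partition $\{\xi^n>k\}$, and $\xi^n=\zeta_j$ on $A_j$. Let $\tau:=t_j$ on $A_j$ and $\tau:=\infty$ elsewhere. Then
\[
E(\xi^n-k)^+=\sum_jE[(\zeta_j-k)\one_{A_j}]=\sum_jE[(X_j-k)\one_{A_j}]\le E(|y_\tau|-k)^+,
\]
so $\xi^n\in\Xi$.

Since $y$ is of class $(D)$, $c(k)\to0$ as $k\to\infty$. The closed convex set $\Xi$ is therefore uniformly integrable, and hence weakly compact in $L^1$. A weak cluster point $\xi\in\Xi$ of $(\xi^n)$ satisfies $E[\xi\mid\F_t]\ge|y_t|$ at all points $t$ of the dyadic grids. By right-continuity, $|y|\le\op\xi$.
\end{proof}

For $\Y=L^1$, taking $k=0$ gives $p_\D(y)=\sup_\tau E|y_\tau|$. Theorems~\ref{thm:main}(a) and~\ref{thm:reg}(a) then reduce to Bismut's isometries \cite[Theorems~3 and~4]{bis78}, which were reproved by duality in \cite{ppos}.

We next ask when $p_\D$ agrees with the seminorm $p_\T(y):=\sup_{\tau\in\T}p(y_\tau)$ used in \cite[Section~6]{pp}. For a positive function $\phi$ on $(0,1]$, let
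\[
\|\xi\|_\phi:=\sup_{t\in(0,1]}K_\xi(t)/\phi(t).
\]
This is a \emph{Marcinkiewicz norm} if $\phi$ is concave and nondecreasing. Part (a) below turns the equivalence obtained for such norms in \cite[Theorem~17]{pp} into an equality. Part (b) shows that no other fully symmetric norms can be treated through $p_\T$ in all filtrations.

\begin{corollary}\label{cor:marc}
Let $\Y$ be fully symmetric and let $\P$ consist of a single norm $p$.
\begin{enumerate}
\item[(a)] We have $p_\T\le p_\D$ on $\D$, with equality if $p$ is a Marcinkiewicz norm.
\item[(b)] Let the filtration be that of Example~\ref{ex:jump}, and assume that $p_\D\le cp_\T$ on the bounded regular processes for some constant $c$. Then $p$ is equivalent on $L^\infty$ to a Marcinkiewicz norm.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) The inequality holds because $y_\tau\preceq\xi_y$. Let $p=\|\cdot\|_\phi$ be a Marcinkiewicz norm and $\alpha:=p_\T(y)$. Given $s\in(0,1]$, let $k\ge0$ be the left derivative of $\alpha\phi$ at $s$. By concavity, for all $\tau\in\T$ and $t\in(0,1]$,
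\[
K_{y_\tau}(t)-kt\le\alpha\phi(t)-kt\le\alpha\phi(s)-ks.
\]
By \eqref{eq:conj} and \eqref{eq:stop}, $E(\xi_y-k)^+\le\alpha\phi(s)-ks$, and hence $K_{\xi_y}(s)\le\alpha\phi(s)$. Thus $p_\D(y)=p(\xi_y)\le\alpha$.

(b) The probability space is atomless, so we may define $\phi(t):=t/p(\one_A)$, where $P(A)=t$. For $\xi\in L^\infty$, the concavity of $K_\xi$ gives $t^{-1}K_\xi(t)\one_A\preceq\xi$, so
\[
\|\xi\|_\phi\le p(\xi).
\]
Applied to indicators, this shows that $\phi$ is nondecreasing and $\phi(t)/t$ is nonincreasing. The least concave majorant of $\phi$ is then at most $2\phi$; see \cite[Chapter~2, Proposition~5.10]{bs88}. Hence $\|\cdot\|_\phi$ is equivalent to a Marcinkiewicz norm, and it remains to prove that $p(\xi)\le c\|\xi\|_\phi$.

Let
\[
y_t:=\frac{K_\xi(1-t)}{1-t}\one_{\{t<\rho\}}\quad\text{for }t<1,\qquad y_1:=0.
\]
This process is bounded and jumps only at $\rho$, so it is regular. In the present filtration, $\{\rho>t\}$ is an atom of $\F_t$ for each $t<1$. Consequently, every $\tau\in\T$ satisfies $\tau\wedge\rho=t\wedge\rho$ almost surely for some constant $t\in[0,1]$, and then $y_\tau=y_t$. For $t<1$, we have $p(y_t)=K_\xi(1-t)/\phi(1-t)$, so $p_\T(y)=\|\xi\|_\phi$. On the other hand,
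\[
K_{\xi_y}(1-t)\ge E[\xi_y\one_{\{t<\rho\}}]\ge Ey_t=K_\xi(1-t),
\]
so $\xi\preceq\xi_y$. Therefore $p(\xi)\le p(\xi_y)=p_\D(y)\le c\|\xi\|_\phi$.
\end{proof}

We end with the space mentioned in the introduction.

\begin{example}
Let $\Y=L\log L$ be the Orlicz space of
\[
\Phi(x):=(1+x)\log(1+x)-x=\int_0^\infty(x-k)^+\frac{dk}{1+k}.
\]
Here $\Y^*=\U$, and $\U$ consists of the random variables with some finite exponential moment. By Theorem~\ref{thm:ri}, $\D$ is the space of adapted cadlag processes with
\[
\int_0^\infty\sup_{\tau\in\T}E(|y_\tau|-k)^+\frac{dk}{1+k}<\infty.
\]
Indeed, this condition forces $y$ to be of class $(D)$, and the integral then equals $E\Phi(\xi_y)$. The dual of $\D$ consists of the pairs of an optional $u$ and a predictable atomic $\tilde u$ with $E\exp(\beta(\|u\|+\|\tilde u\|))<\infty$ for some $\beta>0$. The regular elements of $\D$ are exactly the projections of the continuous processes with supremum in $L\log L$.

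On an atomless space, this $\Y$ meets neither of the criteria in \cite[Examples~11 and~15]{pp}. Its upper Boyd index is one, which rules out the first. As to the second, an equivalent Marcinkiewicz norm would have $\phi(t)$ comparable to $1/\log(e/t)$. If $q_\xi(t)=1/(t\log^2(e/t))$ for small $t$, the truncations of $\xi$ are bounded in that norm but not in $L\log L$.
\end{example}

\end{document}
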